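# A short proof of the generalized Leibniz rule and the generalized Mahowald trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu recently extended the generalized Leibniz rule and the generalized Mahowald trick of Lin–Wang–Xu to arbitrary filtered spectra. We give a short, self-contained proof of both rules, in both directions, with Wu's layered extensions and complementary crossing hypotheses. The proof uses only long exact sequences and one pushout square. The same square gives Wu's exotic transfer differentials and the Leibniz rule for total differentials.

## 1. Introduction

The generalized Leibniz rule transports differentials along hidden extensions. The generalized Mahowald trick converts extensions along a map into differentials in its cofiber, and conversely. Lin, Wang and Xu [LWX, Theorems 6.1 and 6.12] proved them for the Adams spectral sequence. The strongest known versions are Wu's [W, Theorems B and C; precise forms in §3.2 and §4.2]. We call these two results together the main theorem. They are Theorems 1 and 2 below.

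**Previous proofs.** The main difficulty is a compatibility between the connecting maps in a $3\times3$ diagram of cofiber sequences.

- Lin–Wang–Xu obtain it from May's axiom (TC3) for smash products of triangles [May].
- Ma [Ma1, Lemma 5.1] proves it by filling horns in a quasicategory.
- Wu constructs two families of isomorphisms inside a doubly infinite coherent diagram and compares them using an explicit map of posets [W, §4.1 and Appendix B].

Wu then passes to spectral sequences through a Bockstein dictionary and a series of lemmas on choices of lifts.

**What is new.** The theorems are Wu's. Our contribution is the proof, which makes two simplifications.

1. The $3\times3$ compatibility becomes a single linear equation in the homotopy of a pushout. The three relations in the Mahowald trick are its images in three quotients (Lemma 4). No isomorphisms need to be compared, and no smash product is used.
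2. We index extensions by intervals of filtration and do not choose a lift of the target. An extension and all its crossings then have the same interval. The crossing hypotheses reduce to two short extremal arguments (Lemmas 2 and 3).

The interval groups are those of Cartan–Eilenberg [CE, XV.7]. Versions of the statement of Lemma 4 appear in the works above and in [AM, HHR2]. Auxiliary objects like our pushout occur in [May, Be, Ma2], and Keller–Neeman [KN] explain the underlying threefold symmetry. We use none of these results.

Sections 5 and 6 prove Wu's Theorems D and F, on total differentials and exotic transfers. We neither use nor reprove the Bockstein dictionary, the coherence theorem, or the lax monoidality theorem of [W].

## 2. Notation and statements

### Intervals

Let $X=(\cdots\to X(a+1)\to X(a)\to\cdots)$ be a filtered spectrum. No completeness or convergence is assumed. As a notational convention, put $X(\infty)=0$. For $a\in\mathbb Z$ and $a\le b\le\infty$, set

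$$X[a,b)=\pi_*\big(X(a)/X(b)\big),\qquad E^aX=X[a,a+1).$$

In the notation of [W], $X[a,b)=\pi_{*,a}(X/\tau^{b-a})$. The groups $E^aX$ form the $E_2$-page. For $x\in E^aX$ we call $|x|=a$ the *weight*. All elements are homogeneous in the stem $*$.

For $a'\le a$ and $b'\le b$ there are compatible canonical maps $X[a,b)\to X[a',b')$, which vanish if $b'\le a$. We omit them from the notation: **"$\alpha=\beta$ in $X[a',b')$" means that the images agree there.** A *lift* of $x\in E^aX$ is a preimage of $x$ in some $X[a,b)$.

For $b<\infty$, an element $\alpha\in X[a,b)$ has a boundary $\partial\alpha\in X[b,\infty)$. For $c\ge b$ there is a long exact sequence

$$\cdots\to X[b,c)\to X[a,c)\to X[a,b)\xrightarrow{\ \partial\ }X[b,c)\to\cdots .$$

The boundary commutes with maps of filtered spectra. If $\alpha=\alpha'$ in $X[a',b')$, then $\partial\alpha=\partial\alpha'$ in $X[b',\infty)$.

Let $x\in E^aX$ and $y\in E^vX$ with $a<v$. The differential $d_{v-a+1}x=y$ means that $x$ has a lift $\alpha\in X[a,v)$ with $\partial\alpha=y$ in $E^vX$. We abbreviate this to $dx=y$. The $d_r$-boundaries in weight $v$ are

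$$B_r^vX=\ker\big(E^vX\to X[v-r+1,v+1)\big).$$

Thus $dx=y$ is *essential*, meaning nonzero on its page, exactly when $y\ne0$ in $X[a+1,v+1)$.

**Lemma 1.**

(a) *Let $x\in E^aX$, $y\in E^vX$ and $a<b\le v$. Then $dx=y$ if and only if $x$ has a lift $\alpha\in X[a,b)$ with $\partial\alpha=y$ in $X[b,v+1)$. Every such $\alpha$, called a* witness, *comes from a witness in $X[a,v)$.*

(b) *Let $u\le v<b$, $\eta\in X[u,b)$ and $y\in E^vX$. If $\eta=y$ in $X[u,v+1)$, then $\eta$ comes from a lift of $y$ in $X[v,b)$.*

*Proof.* (a) A witness in $X[a,v)$ maps to one in $X[a,b)$. Conversely, let $\alpha\in X[a,b)$ be a witness. Since $\partial\alpha=0$ in $X[b,v)$, it comes from some $\tilde\alpha\in X[a,v)$. The class $y-\partial\tilde\alpha\in E^vX$ dies in $X[b,v+1)$, so it equals $\partial\epsilon$ for some $\epsilon\in X[b,v)$. Take $\tilde\alpha+\epsilon$.

(b) Since $\eta=0$ in $X[u,v)$, it comes from some $\beta\in X[v,b)$. The class $y-\beta\in E^vX$ dies in $X[u,v+1)$, so it equals $\partial\epsilon$ for some $\epsilon\in X[u,v)$. Take $\beta+\partial\epsilon$. ∎

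The case $b=a+1$ of (a) reads

$$dx=y\iff \partial x=y\ \text{ in }X[\,|x|+1,\,|y|+1).\tag{1}$$

### Extensions and crossings

Let $f\colon X\to Y$ be a map, $x\in E^aX$, $y\in E^vY$, and $u\le a\le v<b\le\infty$. There is an *extension*

$$x\rightsquigarrow_f y\quad\text{over }[u,b)$$

if $x$ has a lift $\alpha\in X[a,b)$, again called a *witness*, with $f\alpha=y$ in $Y[u,v+1)$.

By Lemma 1(b), it is equivalent to ask that $f\alpha=\beta$ in $Y[u,b)$ for some lift $\beta\in Y[v,b)$ of $y$. That is Wu's definition. Explicitly, for $|x|=a$ and $|y|=a+k$,

$$d_k^{f,E_{r+1},j}(x)=y\ \text{ in [W]}\iff x\rightsquigarrow_f y\ \text{ over }[a-j,\,a+r).\tag{2}$$

Wu's other definitions translate as follows. The sources $x$ and $z$ always lie in the same stem.

- The extension is *nontrivial* if $y\neq0$ in $Y[u,|y|+1)$. It is *essential* if, in addition, there is no extension $z\rightsquigarrow_f y$ over $[u,b)$ with $|z|>|x|$.
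- A *crossing* of the extension is an essential extension $z\rightsquigarrow_f w$ over $[u,b)$ with $|x|<|z|\le|w|\le|y|$.
- A *crossing at $b$* of a differential $dx=x'$ is an essential differential $dz=w$ with $|x|<|z|<b\le|w|\le|x'|$.
- Suppose $|y|<b\le|x'|$. The differential $dx=x'$ and the extension $x\rightsquigarrow_f y$ over $[u,b)$ are *complementary on the source* if no class is both the source of a crossing of the extension and the source of a crossing at $b$ of the differential.

### The main theorem

In both statements we shift the filtrations so that the first class has weight $0$. The integers $j,l,m$ are nonnegative.

**Theorem 1 (generalized Leibniz rule).** *Let $f\colon X\to Y$ be a map of filtered spectra, let $m<n\le r$, and let*

$$x\in E^0X,\quad x_\infty\in E^rX,\quad y\in E^mY,\quad y_\infty\in E^{r+l}Y.$$

*Suppose that $dx=x_\infty$, that $x\rightsquigarrow_f y$ over $[-j,n)$, and that these are complementary on the source.*

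(a) *Suppose $x_\infty\rightsquigarrow_f y_\infty$ over $[m+1,b)$, where $r+l<b\le\infty$. Suppose that for every target $w$ of a crossing of this extension, $|w|<r+l$ and there is no essential differential $dy=w$. Then $dy=y_\infty$.*

(b) *Suppose $dy=y_\infty$, and let $m<u\le r$. Consider the essential differentials $dz=w$ with $z$ in the stem of $y$, $m<|z|<u$ and $r\le|w|\le r+l$. Suppose that for each of them, $|w|<r+l$ and there is no nontrivial extension $x_\infty\rightsquigarrow_f w$ over $[u,\infty)$. Then $x_\infty\rightsquigarrow_f y_\infty$ over $[u,\infty)$.*

The hypotheses on $w$ are Wu's "complementary on the target" in (a), and "$i$-complementary on the target" with $i=r-u$ in (b). Wu also assumes $u\le n$ in (b). We do not need this.

Now let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be a cofiber sequence of filtered spectra. Let $\partial_f\colon Z[a,b)\to X[a,b)$ be its connecting homomorphism, with the same sign convention as $\partial$. The map $Z\to\Sigma X$ induces $\pm\partial_f$, depending on how $\pi_{*+1}\Sigma X$ is identified with $\pi_*X$. We take

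$$h=-\partial_f .$$

The definition of an extension, and Lemmas 2 and 3 below, use only that $f$ commutes with the canonical maps. So they also apply to $h$.

**Theorem 2 (generalized Mahowald trick).** *Let $n\ge1$ and $r=n+m+l$, and let*

$$\bar x\in E^0Z,\quad x\in E^lX,\quad y\in E^{n+l}Y,\quad \bar y\in E^rZ.$$

(a) *Let $l<b\le n+l$. Suppose that $d\bar x=\bar y$, that $\bar x\rightsquigarrow_h x$ over $[-j,b)$, and that these are complementary on the source. Suppose also that $y\rightsquigarrow_g\bar y$ over $[b,r+1)$. Then $x\rightsquigarrow_f y$ over $[-j,r+1)$.*

(b) *Suppose that*

- *$x\rightsquigarrow_f y$ over $[-j,r+1)$;*
- *$\bar x\rightsquigarrow_h x$ over $[-j,l+1)$;*
- *$y\rightsquigarrow_g\bar y$ over $[1,r+1)$, with no crossing;*
- *$B^p_{p+j+1}Y=B^p_pY$ in the stem of $y$, for $l<p\le n+l$.*

*Then $d\bar x=\bar y$.*

Under (2), and with $b=n+l-i$, these are Wu's statements. The accompanying assertions in [W] that certain classes are cycles are contained in our definitions of $dx=y$ and $x\rightsquigarrow y$.

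The sign of $h$ is forced. For $f=\tau\colon S^{0,0}\to S^{0,1}$ with $n=1$ and $j=l=m=0$, the four relations in Theorem 2 are bijections between copies of $\mathbb Z$, so only one sign can work. With $h=+\partial_f$, replace $y$ by $-y$ in the $f$-extension.

## 3. Three lemmas

Let $0\ne e\in Y[u,v+1)$, and let $p$ be least such that $e\neq0$ in $Y[u,p+1)$. By exactness there is $w\in E^pY$ with

$$e=w\ne0\quad\text{in }Y[u,p+1).$$

We call $w$ a *leading term* of $e$. If $e$ comes from $Y[a,v+1)$, then $|w|\ge a$.

**Lemma 2.** *Let $x\rightsquigarrow_f y$ over $[u,b)$, and let $\alpha\in X[|x|,b)$ be any lift of $x$. If $f\alpha-y\ne0$ in $Y[u,|y|+1)$, then each leading term $w$ of this element is the target of a crossing.*

*Proof.* The difference between $\alpha$ and a witness comes from some $\zeta\in X[|x|+1,b)$, and $f\zeta=w$ in $Y[u,|w|+1)$. Among all $\zeta\in X[a,b)$ satisfying this equation, choose one with $a$ maximal. Then $a\le|w|$, since $w\neq0$ in that group. Let $z$ be the image of $\zeta$ in $E^aX$. By maximality, $z\rightsquigarrow_f w$ is essential. ∎

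**Lemma 3.** *If $dx=x'$ and $x\rightsquigarrow_f y$ over $[u,b)$ are complementary on the source, then they have a common witness in $X[|x|,b)$.*

*Proof.* Choose a witness $\alpha$ of the differential and a witness $\alpha'$ of the extension that agree in $X[|x|,a)$, with $a\le b$ as large as possible. Then $a>|x|$. If $a>|y|$, then $\alpha$ also witnesses the extension, and we are done.

Otherwise $\alpha-\alpha'$ comes from a lift in $X[a,b)$ of some $z\in E^aX$. Every lift $\zeta\in X[a,b)$ of $z$ satisfies

$$f\zeta\ne0\ \text{ in }Y[u,|y|+1)\qquad\text{and}\qquad\partial\zeta\ne0\ \text{ in }X[b,|x'|+1).$$

Indeed, if either failed, we could increase $a$ by passing to $\alpha'+\zeta$ or to $\alpha-\zeta$, respectively. We show that $z$ is the source of both kinds of crossing, a contradiction.

First choose $\zeta$ so that a leading term $w$ of $f\zeta$ has maximal weight. Then $z\rightsquigarrow_f w$ is nontrivial. If $\zeta'$ witnessed an extension to $w$ from a weight greater than $a$, the lift $\zeta-\zeta'$ would contradict maximality. So $z\rightsquigarrow_f w$ is a crossing.

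Next let $p$ be largest such that $z$ lifts to $X[a,p)$. The second inequality above gives $b\le p\le|x'|$. The boundary of such a lift gives a differential $dz=w'$ with $|w'|=p$. If it were inessential, then $\partial z=0$ in $X[a+1,p+1)$ by (1), and $z$ would lift to $X[a,p+1)$. So it is a crossing at $b$. ∎

**Lemma 4.** *Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be a cofiber sequence and $a<b<c\le\infty$. For*

$$\alpha\in X[a,c),\qquad\beta\in Y[b,c),\qquad\theta\in Z[a,b),$$

*consider the equations*

$$f\alpha=\beta\ \text{ in }Y[a,c),\qquad \partial\theta=g\beta\ \text{ in }Z[b,c),\qquad \alpha=h\theta\ \text{ in }X[a,b).$$

*Given any two of $\alpha,\beta,\theta$ satisfying the equation that relates them, the third can be chosen so that all three equations hold.*

*Proof.* Consider the square

$$\begin{array}{ccc}A=X(b)/X(c)&\longrightarrow&B=Y(b)/Y(c)\\ \downarrow&&\downarrow\\ C=X(a)/X(c)&\longrightarrow&D=Y(a)/Y(c).\end{array}$$

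Let $U=B\sqcup_AC$ be the homotopy pushout, and let $T=D/U$. Since colimits commute with colimits,

$$U/C=B/A=Z(b)/Z(c),\qquad U/B=C/A=X(a)/X(b),\qquad T=Z(a)/Z(b).$$

(Using mapping cylinders, one may take $B$ and $C$ to be subcomplexes of $D$ with intersection $A$. Then $U=B\cup C$, and all these cofibers are ordinary quotients.)

The cofiber sequence $U\to D\to T$ maps, by the identity on $T$, to the cofiber sequences

$$U/C\to D/C\to T\qquad\text{and}\qquad U/B\to D/B\to T.$$

Their connecting homomorphisms are $\partial$ and $\partial_f=-h$. Let $\partial_U$ be that of $U\to D\to T$, and put

$$\epsilon=\alpha-\beta+\partial_U\theta\ \in\pi_*U.$$

Its images under three maps out of $\pi_*U$ are as follows.

| Exact sequence | Image of $\epsilon$ |
|---|---|
| $\pi_{*+1}T\to\pi_*U\to\pi_*D$ | $f\alpha-\beta$ |
| $\pi_*C\to\pi_*U\to\pi_*(U/C)$ | $\partial\theta-g\beta$ |
| $\pi_*B\to\pi_*U\to\pi_*(U/B)$ | $\alpha-h\theta$ |

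In each row, the variable missing on the right ranges over the first group of the exact sequence. So if one of the three expressions vanishes, we can choose the missing variable to make $\epsilon=0$. Then all three vanish. ∎

*Remark.* The same argument gives the spectrum-level statement in [W, §4.2]. Take the fiber of the map $C\oplus B\oplus\Sigma^{-1}T\to U$ that defines $\epsilon$. Dividing source and target by any one summand leaves the fiber unchanged, and exhibits it as a pullback of the other two summands. Hence the three pullbacks agree, compatibly with all their projections.

## 4. Proof of the main theorem

### Proof of Theorem 1

Lemmas 3 and 1(a) give $\alpha\in X[0,r)$ such that $f\alpha=y$ in $Y[-j,m+1)$ and $\xi=\partial\alpha\in X[r,\infty)$ lifts $x_\infty$.

In case (a), put $u=m+1$. In both cases Lemma 1(b) gives a lift $\beta\in Y[m,u)$ of $y$ with $\beta=f\alpha$ in $Y[-j,u)$. In case (a) this lift is $y$ itself. Taking boundaries gives $\partial\beta=f\xi$ in $Y[u,\infty)$. Put

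$$e=f\xi-y_\infty=\partial\beta-y_\infty\ \in Y[u,r+l+1).$$

Both conclusions follow if $e=0$. Suppose instead that $e$ has a leading term $w$. Then $r\le|w|\le r+l$. If $|w|<r+l$, then $y_\infty$ vanishes in $Y[u,|w|+1)$, so

$$f\xi=\partial\beta=w\ne0\quad\text{in }Y[u,|w|+1).\tag{3}$$

(a) By Lemma 2, $w$ is the target of a crossing of $x_\infty\rightsquigarrow_f y_\infty$. So $|w|<r+l$. Then (3) and (1) give an essential differential $dy=w$, contrary to hypothesis.

(b) Since $dy=y_\infty$, (1) shows that $e=0$ in $Y[m+1,r+l+1)$. Thus $w$ vanishes in $Y[m+1,|w|+1)$ but not in $Y[u,|w|+1)$. Choose $m<a<u$ such that $w$ vanishes in $Y[a,|w|+1)$ but not in $Y[a+1,|w|+1)$. By exactness and (1), there is an essential differential $dz=w$ with $|z|=a$. So $|w|<r+l$. Then (3) gives a nontrivial extension $x_\infty\rightsquigarrow_f w$ over $[u,\infty)$, contrary to hypothesis. ∎

### Proof of Theorem 2

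(a) Lemma 3 gives $\theta\in Z[0,b)$ with

$$\partial\theta=\bar y\ \text{ in }Z[b,r+1),\qquad h\theta=x\ \text{ in }X[-j,l+1).$$

Let $\beta\in Y[n+l,r+1)$ witness the $g$-extension, so that $g\beta=\partial\theta$ in $Z[b,r+1)$. Lemma 4 for $0<b<r+1$ gives $\alpha\in X[0,r+1)$ with

$$\alpha=h\theta\ \text{ in }X[0,b),\qquad f\alpha=\beta\ \text{ in }Y[0,r+1).$$

In particular $\alpha=x$ in $X[-j,l+1)$. By Lemma 1(b), $x$ has a lift $\alpha'\in X[l,r+1)$ that equals $\alpha$ in $X[-j,r+1)$. Then $f\alpha'=\beta=y$ in $Y[-j,n+l+1)$, as required.

(b) Let $\alpha\in X[l,r+1)$ and $\theta\in Z[0,l+1)$ witness the $f$- and $h$-extensions. Then $\alpha=x=h\theta$ in $X[-j,l+1)$. Lemma 4 for $-j<l+1<r+1$ gives $\beta\in Y[l+1,r+1)$ with

$$\beta=f\alpha\ \text{ in }Y[-j,r+1),\qquad g\beta=\partial\theta\ \text{ in }Z[l+1,r+1).$$

The element $\beta-y\in Y[1,n+l+1)$ comes from $Y[l+1,n+l+1)$ and dies in $Y[-j,n+l+1)$. A leading term of it would lie in $B^p_{p+j+1}Y\setminus B^p_pY$ for some $l<p\le n+l$. Hence this element is zero.

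By Lemma 1(b), $y$ has a lift $\beta'\in Y[n+l,r+1)$ that equals $\beta$ in $Y[1,r+1)$. The $g$-extension has no crossing, so Lemma 2 gives $g\beta'=\bar y$ in $Z[1,r+1)$. In that group,

$$\partial\bar x=\partial\theta=g\beta=g\beta'=\bar y.$$

By (1), $d\bar x=\bar y$. ∎

## 5. Exotic transfer differentials

Wu's application uses both rules, a theorem on moving extensions between pages, and the transchromatic isomorphism of [MSZ]. It suffices to apply Lemma 4 once, in the following variant of the geometric boundary theorem (compare [Be, Ma2]).

**Lemma 5.** *Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be a cofiber sequence. Let $w\in E^tX$, $z\in E^aZ$ and $y\in E^vY$, with $t<a<v$. Suppose that $dw=hz$ and $dz=gy$, and that $E^iX=0$ in the stem of $hz$ for $a<i\le v$. Then $d(fw)=y$.*

*Proof.* Apply Lemma 4 for $a<v<v+1$ to $y$ and a witness of $dz=gy$. This gives a lift $\alpha\in X[a,v+1)$ of $hz$ with $f\alpha=y$ in $Y[a,v+1)$.

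Let $\omega\in X[t,a)$ witness $dw=hz$. Then $\partial\omega$ is another lift of $hz$. Since $X[a+1,v+1)$ vanishes in this stem, $\partial\omega=\alpha$ in $X[a,v+1)$. Thus $f\omega$ witnesses $d(fw)=y$. ∎

Let $M=BP^{((C_4))}\langle m\rangle$ with $m\ge1$, filtered by its slice covers. Weight now means slice degree. Write $\sigma$ and $\lambda$ for the sign and rotation representations of $C_4$. Write $\sigma_2$ and $\rho_2=1+\sigma_2$ for the sign and regular representations of $C_2$. Let $\gamma$ generate $C_4$, and put

$$R=\mathbb Z[\bar t_i,\gamma\bar t_i:1\le i\le m].$$

Here $\bar t_i$, called $\bar t_{2^i-1}$ in [W], has degree $(2^i-1)\rho_2$ and weight $2^{i+1}-2$. Let $\bar{\mathfrak d}_i$ be its norm, and let $\bar v_i\in R$ be the image of the $i$th generator of $BP_{\mathbb R}$.

We use the following standard facts, all of which are also inputs in [W].

**(S1) Slices** [HHR1, §6]. Over $C_2$, the odd slices of $M$ vanish, and the $2n$-slice is a sum of copies of $S^{n\rho_2}\wedge H\underline{\mathbb Z}_{(2)}$.

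**(S2) Products and restrictions** [HHR1, HHR2]. The slice spectral sequence is one of Mackey functors and satisfies the Leibniz rule. (Products may be computed in $BP^{((C_4))}$ and mapped to $M$.) The Euler classes, the $\bar{\mathfrak d}_i$ and the elements of $R$ are permanent cycles. On $E_2$ we have $2a_\sigma=0$ and $2a_{\sigma_2}=0$. Up to sign, restriction to $C_2$ sends

$$\bar{\mathfrak d}_i\mapsto\bar t_i\,\gamma\bar t_i,\qquad a_\lambda\mapsto a_{\sigma_2}^2,\qquad u_\lambda\mapsto u_{2\sigma_2},\qquad u_{2\sigma}\mapsto1.$$

Here $\sigma$ is trivialized over $C_2$. As in [W], a factor $u_\sigma^k$ on a transfer only records a shift of its degree by $k(1-\sigma)$.

**(S3) Slice differentials** ([HHR1, Theorem 9.9]; for these generators see also [MSZ, Theorem 6.7]). Over $C_2$ and $C_4$ respectively,

$$d\big(u_{2\sigma_2}^{2^{i-1}}\big)=\bar v_i\,a_{\sigma_2}^{2^{i+1}-1},\qquad d\big(u_{2\sigma}^{2^{q-1}}\big)=\bar{\mathfrak d}_q\,a_\lambda^{2^q-1}a_\sigma^{2^{q+1}-1}.$$

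**Theorem 3** ([W, Theorem F]). *Let $1\le s\le2m$. Let $P\in\mathbb Z[T_1,\dots,T_m]$ be homogeneous of degree $p\ge2^{s-1}$, where $\deg T_i=2^i-1$. Suppose $x,c\in R$ have weights $4p-2^{s+1}+2$ and $4p$, and*

$$x\bar v_s\equiv P(\bar t_1\gamma\bar t_1,\dots,\bar t_m\gamma\bar t_m)+c+\gamma c\pmod{(2,\bar v_1,\dots,\bar v_{s-1})}.$$

*For $1\le q\le m$ and $j\ge0$, put $k=2^{q+1}j+2^q-p-1$. Then in the $C_4$-slice spectral sequence of $M$,*

$$d_{2^{s+1}+2^{q+2}-5}\Big(\mathrm{tr}(xa_{\sigma_2})\,u_\lambda^{2^{s-1}}u_\sigma^k\Big)=P(\bar{\mathfrak d}_1,\dots,\bar{\mathfrak d}_m)\,\bar{\mathfrak d}_q\,u_{2\sigma}^{2^qj}\,a_\lambda^{2^s+2^q-1}a_\sigma^{2^{q+1}-2}.$$

*Proof.* Call the right side $y$. It has weight $4p+2^{q+2}-4$ and degree

$$V=(2p+k)-k\sigma+(p-2^s)\lambda.$$

Smash the slice filtration with $(C_4/C_2)_+\to S^0\to S^\sigma$, and take equivariant maps out of $S^V$. This gives a cofiber sequence $X\to Y\to Z$ of filtered spectra with $f=\mathrm{tr}$, $g=a_\sigma$ and $h=\pm\mathrm{res}$. In stem $1$ of $X$ and $Z$ respectively, take

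$$w=x\,a_{\sigma_2}u_{2\sigma_2}^{2^{s-1}},\qquad z=P(\bar{\mathfrak d})\,a_\lambda^{2^s}\,u_{2\sigma}^{2^{q-1}(2j+1)}+\mathrm{tr}\big(c\,a_{\sigma_2}^{2^{s+1}}\big).$$

The transfer is taken in degree $V+1-\sigma$. The weights are $|w|=4p-2^{s+1}+2$ and $|z|=4p$. We check the three hypotheses of Lemma 5.

*The differential on $z$.* The second summand of $z$ is the transfer of a permanent cycle. So (S3) and the Leibniz rule give $dz=(2j+1)a_\sigma y=gy$.

*The differential on $w$.* By (S2) and the double coset formula,

$$hz=\big(P(\bar t\,\gamma\bar t)+c+\gamma c\big)\,a_{\sigma_2}^{2^{s+1}}.$$

Signs do not matter, since $2a_{\sigma_2}=0$. By (S3), $dw=x\bar v_s\,a_{\sigma_2}^{2^{s+1}}$. Also by (S3), every $R$-multiple of $\bar v_i\,a_{\sigma_2}^{2^{s+1}}$ with $i<s$ is hit by a shorter differential. The assumed congruence therefore gives $dw=hz$.

*The vanishing.* Over $C_2$ we have $V=2p\rho_2-2^{s+1}\sigma_2$. By (S1), the odd weights of $X$ vanish, and $E^{2n}X$ in stem $0$ is a sum of copies of

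$$\pi_0^{C_2}\big(S^{(n-2p)\rho_2+2^{s+1}\sigma_2}\wedge H\underline{\mathbb Z}_{(2)}\big).$$

This group is zero for $n>2p$, by connectivity.

Lemma 5 now gives $d(\mathrm{tr}\,w)=y$, with index $|y|-|w|+1=2^{s+1}+2^{q+2}-5$. By Frobenius reciprocity, $\mathrm{tr}\,w$ is the stated source. ∎

## 6. The Leibniz rule for total differentials

For completeness, we show that the same square proves [W, Theorem D]. This rule was proposed by Burklund and proved for synthetic ring spectra in [CDN]. The argument is the classical one for pairings of filtrations (compare [Du] and [Ai, Lemma 7.3]), and we claim no novelty for it.

Let $X\otimes Y\to W$ be a map of filtered spectra, and let $k\ge1$. Form $U$ and $T$ as in Lemma 4 from the square

$$\begin{array}{ccc}A=X(a+k)\otimes Y(b+k)&\longrightarrow&B=X(a+k)\otimes Y(b)\\ \downarrow&&\downarrow\\ C=X(a)\otimes Y(b+k)&\longrightarrow&D=X(a)\otimes Y(b).\end{array}$$

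Put $c=a+b$. The sequence $A\to U\to D$ maps to $W(c+2k)\to W(c+k)\to W(c)$. Since $T=X(a)/X(a+k)\otimes Y(b)/Y(b+k)$, we obtain a pairing

$$X[a,a+k)\times Y[b,b+k)\to W[c,c+k).$$

This is the pairing of [W]. To see this, it suffices to take $W=X\otimes Y$. By the Yoneda lemma, natural maps from $X(a')\otimes Y(b')$ to $W(c)/W(c+k)$ form the spectrum $(S^{0,a'+b'}/\tau^k)(c)$. This spectrum vanishes when $a'+b'\ge c+k$, which covers $A$, $B$ and $C$. So the natural map out of $D$ has a unique natural extension over $D/U$.

**Theorem 4.** *For $\alpha\in X[a,a+k)$ in stem $n$ and $\beta\in Y[b,b+k)$,*

$$\partial(\alpha\beta)=(\partial\alpha)\beta+(-1)^n\alpha\,(\partial\beta)\quad\text{in }W[c+k,c+2k).$$

*Proof.* The left side is the image of the boundary of $\alpha\otimes\beta$ in

$$\pi_*(U/A)=\pi_*(B/A)\oplus\pi_*(C/A).$$

As in Lemma 4, its two components are given by the connecting maps of $B/A\to D/C\to T$ and $C/A\to D/B\to T$. These are the cofiber sequences defining $\partial\alpha$ and $\partial\beta$, each tensored with the other factor of $T$. So the components are $\partial\alpha\otimes\beta$ and $(-1)^n\alpha\otimes\partial\beta$. Their images are the two terms on the right. ∎
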